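\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\EN}{\mathcal E_N}
\newcommand{\M}{\mathcal M}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\Ka}{\mathrm{Ka}}
\newcommand{\tch}{t_{\rm ch}}
\newcommand{\tdis}{t_{\rm dis}}
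\newcommand{\Ldis}{\Lambda_{\rm dis}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title[Global solutions by Kraichnan noise]{Global solutions by Kraichnan noise of arbitrary intensity for reaction--diffusion systems with entropy dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regularization by noise, Kraichnan model, reaction--diffusion systems, complex balanced networks, Karlovitz number, almost sure global well-posedness.}
\subjclass[2020]{Primary: 60H50, Secondary: 60H15, 35K57, 76F25}

\begin{abstract}
Transport noise is known to prevent blow-up in complex balanced reaction--diffusion systems, with high probability, if it is strong and concentrated at high frequencies chosen in terms of the data. We show that the Kraichnan noise itself has this effect, however weak it is. For Fickian diffusion, solutions are global and uniformly bounded with overwhelming probability as soon as the smallest eddies are faster than the chemistry by a logarithmic factor. Up to this factor, the condition is optimal for our bound. For fractional diffusion of any order $2\beta<2$ and a fixed Kraichnan noise of H\"older exponent below $1-\beta$, solutions are global \emph{almost surely}, for all bounded data, all diffusivities and all noise intensities. The reactions may have any order, and boundary equilibria are allowed. The proofs rest on a maximum principle for local averages of the entropy, obtained by conditioning on part of the noise.
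\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the effect of turbulent advection on the following stochastic reaction--diffusion equations (RDEs), posed on the torus $\T^d=\R^d/\Z^d$ with $d\ge2$:
\begin{equation}\label{eq:RDE}
\left\{
\begin{aligned}
\dd v_i+\nu_i(-\Delta)^\beta v_i\,\dd t&=f_i(v)\,\dd t+\sum_{k\in\Z^d_0}\sum_{\alpha=1}^{d-1}\theta_k(\sigma_{k,\alpha}\cdot\nabla)v_i\circ\dd B^{k,\alpha}_t,\\
v_i(0)&=v_{0,i}.
\end{aligned}\right.
\end{equation}
The unknowns $v_1,\dots,v_\ell\ge0$ are concentrations, $\nu_i>0$ are molecular diffusivities, and $\beta\in(0,1]$. The case $\beta=1$ is Fick's law. The fields $\sigma_{k,\alpha}$ are the divergence-free Fourier modes and the $B^{k,\alpha}$ are independent Brownian motions, so $\theta\in\ell^2$ is the spectrum of an incompressible white-in-time velocity. The main example of $f$ is the mass-action kinetics of a complex balanced network of any order.

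Such systems dissipate an entropy. Without noise and for $\beta=1$, this yields global renormalized solutions \cite{F15}. Bounded solutions are available for quadratic $f$ \cite{BDD,CGV,FMT,S18}, or under extra hypotheses such as nearly equal diffusivities \cite{CDF,P10}, but there is no general theorem. The situation for $\beta<1$ is similar \cite{NT}. The obstacle is differential diffusion: the entropy density obeys the maximum principle when the $\nu_i$ coincide, but not otherwise. For systems that only control the mass, differential diffusion can cause blow-up \cite{PS}.

Agresti, Kniely and Tang \cite{AKT} recently proved that transport noise removes this obstacle with high probability, for $\beta=1$ and networks without boundary equilibria. Given a bound on the data and a tolerance, they choose a noise of large intensity, supported on a distant shell of frequencies. The solution is then close to that of a deterministic system with large diffusivity.

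This leaves open whether turbulence has the same effect when it is not designed for the purpose. The standard white-in-time model is that of Kraichnan \cite{K68},
\begin{equation}\label{eq:Kraichnan}
\theta_k^2=\nu|k|^{-d-2\gamma},\qquad \nu>0,\quad\gamma\in(0,1),
\end{equation}
where $\gamma$ is the H\"older exponent of the velocity and $\gamma=2/3$ gives the Richardson--Kolmogorov scaling. This noise does not depend on the chemistry, is strongest at the largest scales, and is not close to any deterministic diffusion. Our first result is that it suffices, at every intensity, in the regime of small molecular diffusivity that characterizes turbulent flows.

\begin{theorem}[Global classical solutions -- Informal version of Theorem \ref{t:Ka}]\label{t:intro1}
Let $\beta=1$ and let $f$ come from any complex balanced network. Fix $\nu>0$, $\gamma\in(0,1)$, $N\ge1$, $0<a<\frac{d(1-\gamma)}{2\gamma}$, and $d_1,\dots,d_\ell>0$ with $\max_id_i=1$. Let $\nu_i=\kappa d_i$. Let $\theta$ be given by \eqref{eq:Kraichnan}, either for all $k$ or up to any cutoff beyond the dissipation wave number $(\nu/\kappa)^{1/(2\gamma)}$. If $\kappa$ is small enough, then for all data with $0\le v_{0,i}\le N$,
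\[
\P\big(v\text{ is global and }\max_iv_i\le KN\text{ on }[0,\infty)\times\T^d\big)\ge1-\exp(-\kappa^{-a}),
\]
where $K$ depends only on the network. If the spectrum has a cutoff, $v$ is classical in space.
\end{theorem}

Small diffusivity is of no help without the noise. Indeed, if $v$ solves the deterministic system with diffusivities $d_i$, then $v(t,nx)$ solves it with diffusivities $d_i/n^2$, and has the same supremum and the same lifetime.

The precise statement is quantitative in all parameters. It is governed by the \emph{Karlovitz number} $\Ka$, the ratio of the chemical time to the turnover time of the smallest eddies. In turbulent combustion, $\Ka\approx1$ marks the point at which eddies begin to enter the flame structure \cite{Peters}. We prove global existence when $\Ka$ exceeds a power of a logarithm, and we show that our bound fails when $\Ka$ is small.

When $\beta<1-\gamma$, the eddies are faster than molecular diffusion at all small scales. In that case no parameter has to be small and the exceptional event disappears.

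\begin{theorem}[Almost sure global well-posedness -- Informal version of Theorem \ref{t:as}]\label{t:intro2}
Let $\beta\in(0,1)$ and let $\theta$ be given by \eqref{eq:Kraichnan} with $\gamma<1-\beta$ and any $\nu>0$. For every complex balanced network, all $\nu_i>0$ and every bounded nonnegative datum, the unique solution to \eqref{eq:RDE} is almost surely global and bounded on $[0,\infty)\times\T^d$. Its supremum has moments of all orders.
\end{theorem}

\subsection{Previous works}
Galeati \cite{G20} showed that transport noise acts as a diffusion in the limit where $\|\theta\|_{\ell^\infty}\to0$ with $\|\theta\|_{\ell^2}$ fixed. This scaling limit was used to delay blow-up in \cite{FGL21,FL21}, and was applied to RDEs on finite time intervals by Agresti \cite{A22}, building on the local theory of \cite{AV23}. The work closest to ours is \cite{AKT}, which reaches the infinite horizon. It also treats $L^q$-data and enhanced dissipation, neither of which is considered here. Recent results of the same kind concern the 3D Navier--Stokes equations \cite{A26} and, for a random shear, the Keller--Segel system \cite{KT}. In all these blow-up results the noise is chosen in terms of the data.

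A fixed rough Kraichnan noise is known to produce anomalous dissipation and regularization of passive scalars \cite{GGM,Row}, and to restore uniqueness for two-dimensional active scalars \cite{BG,CM}. These results rely on second moments of quadratic quantities. They do not provide the pointwise control required by reactions of high order.

Several of our tools are borrowed. Testing against a backward equation is the duality method for RDEs \cite{P10}. The use of Bessel's inequality to extract $\|\theta\|_{\ell^\infty}$ from a quadratic variation comes from \cite{FGL24,G20}. Averaging over part of a transport noise is the filtering of Le Jan and Raimond \cite{LJR}, and the smoothing estimate is Nash's \cite{Nash}. Iterating an effective diffusivity over scales is in the spirit of \cite{ABK,AV25}.

\subsection{Novelties}
\begin{itemize}
\item \emph{Fast chemistry.} We do not compare \eqref{eq:RDE} with a deterministic system. The chemistry may be much faster than the large eddies, so that the mixture is far from well stirred. The noise is used only to suppress differential diffusion.
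\item \emph{Probability one.} To our knowledge, Theorem \ref{t:intro2} is the first almost sure global existence result by transport noise for general reaction networks. One noise works for all networks and all data. For $\beta=1$ and fixed diffusivities we do not obtain probability one.
\item \emph{No condition on equilibria.} Convergence to equilibrium plays no role. Hence we also cover autocatalytic reactions such as $S_1+S_2+S_3\rightleftarrows2S_3+S_4$, which have boundary equilibria. This is new even for the noise of \cite{AKT}; see the comments after Theorem \ref{t:criterion}.
\end{itemize}

\subsection{Notation}
We write $\Z^d_0=\Z^d\setminus\{0\}$, $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, $\langle\cdot,\cdot\rangle$ for the $L^2$-pairing, and $\overline z=\int_{\T^d}z\,\dd x$. For vectors, $\|v\|_\infty=\max_i\|v_i\|_\infty$. We set $\kappa_-=\min_i\nu_i$ and $\kappa_+=\max_i\nu_i$. A \emph{density} is a nonnegative function on $\T^d$ with integral one. The quadratic variation of a continuous martingale $\M$ is $[\M]$. The constant $C$ may change from line to line.

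\section{Preliminaries}

\subsection{Reaction networks and entropy}
The following is our standing hypothesis on $f$.

\begin{assumption}\label{ass:f}
$f\in C^\infty([0,\infty)^\ell;\R^\ell)$, and there is $v^*\in(0,\infty)^\ell$ such that
\begin{equation}\label{eq:entropy_ineq}
\sum_{i=1}^\ell f_i(v)\log(v_i/v_i^*)\le0\quad\text{for all }v\in(0,\infty)^\ell.
\end{equation}
\end{assumption}

The mass-action kinetics of a complex balanced network satisfies \eqref{eq:entropy_ineq}, with $v^*$ any positive complex balanced equilibrium \cite{HJ}. Letting $v_i\downarrow0$ in \eqref{eq:entropy_ineq} shows that $f_i(v)\ge0$ whenever $v_i=0$. The entropy density is
\[
H(v)=\sum_{i=1}^\ell H_i(v_i),\qquad H_i(s)=s\log(s/v_i^*)-s+v_i^*\ge0.
\]
Fix $C_0\ge1$, depending only on $\ell$ and $v^*$, such that for all $N\ge1$,
\[
H\le\EN:=C_0N\log(eN)\quad\text{on }[0,N]^\ell.
\]
Set $K=3+\max\{3C_0,e^2\max_iv_i^*\}$. Since $H_i(aN)\ge aN\log(eN)$ for $a\ge e^2v_i^*$, we have
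\begin{equation}\label{eq:K}
H_i(s)\le3\EN\quad\Longrightarrow\quad s\le(K-3)N.
\end{equation}
Moreover, for $0<s\le2KN$ and with $C=C(\ell,v^*)$,
\begin{equation}\label{eq:Hbounds}
H_i(s)\le C\EN,\qquad s\big(|H_i'(s)|+|H_i'(s)|^2\big)\le C\EN\log(eN).
\end{equation}

\subsection{Description of the noise}
Split $\Z^d_0=\Z^d_+\cup\Z^d_-$ disjointly, with $\Z^d_-=-\Z^d_+$. Let $(a_{k,\alpha})_{\alpha=1}^{d-1}$ be an orthonormal basis of $k^\perp$ with $a_{-k,\alpha}=a_{k,\alpha}$. With $c_d=d/(d-1)$, put
\[
\sigma_{k,\alpha}(x)=2\sqrt{c_d}\,a_{k,\alpha}
\begin{cases}\cos(2\pi k\cdot x),&k\in\Z^d_+,\\ \sin(2\pi k\cdot x),&k\in\Z^d_-.\end{cases}
\]
These fields are divergence free and mutually orthogonal, with $\|\sigma_{k,\alpha}\|_2^2=2c_d\le4$. Thus
\begin{equation}\label{eq:Bessel}
\sum_{k,\alpha}\langle\sigma_{k,\alpha},F\rangle^2\le4\|F\|_2^2\quad\text{for all }F\in L^2(\T^d;\R^d).
\end{equation}
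We call $\theta\in\ell^2(\Z^d_0)$ \emph{admissible} if $\theta_k\ge0$ depends only on $|k|$. For such $\theta$, the symmetries of the lattice and $(\sigma_{k,\alpha}\cdot\nabla)\sigma_{k,\alpha}=0$ give
\begin{equation}\label{eq:corrector}
\frac12\sum_{k,\alpha}\theta_k^2(\sigma_{k,\alpha}\cdot\nabla)^2=\|\theta\|_{\ell^2}^2\,\Delta .
\end{equation}
This is the noise of \cite{AKT} in real form, with the intensity absorbed into $\theta$. The filtration $(\F_t)$ is the augmented one generated by the $B^{k,\alpha}$. \emph{Throughout, $\theta$ is admissible, and it has infinite support if $\beta<1$.}

\section{Statement of the main results}

\subsection{Solution concept and local well-posedness}
Initial data are deterministic, bounded and nonnegative.

\begin{definition}\label{def:sol}
Let $\tau$ be a stopping time, and let $v$ be a nonnegative, progressively measurable, weakly continuous $L^2$-valued process on $[0,\tau)$. We call $(v,\tau)$ a \emph{local solution} to \eqref{eq:RDE} if there are stopping times $\tau_n\uparrow\tau$ such that $\|v\|_\infty$ is bounded by a deterministic constant on each $[0,\tau_n)$ and, for $t<\tau_n$ and $\varphi\in C^\infty(\T^d)$,
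\begin{align*}
\langle v_i(t),\varphi\rangle=\langle v_{0,i},\varphi\rangle&+\int_0^t\Big(\big\langle v_i,\|\theta\|_{\ell^2}^2\Delta\varphi-\nu_i(-\Delta)^\beta\varphi\big\rangle+\langle f_i(v),\varphi\rangle\Big)\dd s\\
&-\sum_{k,\alpha}\theta_k\int_0^t\langle v_i,\sigma_{k,\alpha}\cdot\nabla\varphi\rangle\,\dd B^{k,\alpha}_s .
\end{align*}
It is \emph{the solution} if every local solution is a restriction of it.
\end{definition}

\begin{proposition}[Local well-posedness and regularity]\label{p:LWP}
The solution $(v,\tau)$ exists and $\tau>0$ a.s. If $\beta=1$ and $\theta$ has finite support, then a.s.\ on $(0,\tau)\times\T^d$ the solution is $C^\infty$ in space and locally H\"older continuous in time with every exponent below $1/2$.
\end{proposition}

The proof is in Appendix \ref{app}. All our results concern the events
\[
\Omega_M:=\Big\{\tau=\infty\ \text{ and }\ \sup_{t\ge0}\|v(t)\|_\infty\le M\Big\}.
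\]

\subsection{Statement of the main results}
Let first $\beta=1$. Given $N\ge1$, $\nu\ge\kappa_+$ and $\gamma\in(0,1)$, define the chemical time
\[
\tch:=\min\Big\{\frac1{\kappa_+},\ \frac{N}{\max_i\sup_{[0,2KN]^\ell}|f_i|}\Big\},
\]
and define the P\'eclet number, the dissipation scales and the Karlovitz number by
\[
\Pe:=\frac{\nu}{\kappa_+},\qquad\Ldis:=\Pe^{\frac1{2\gamma}},\qquad\tdis:=\frac{1}{\kappa_+\Ldis^2}=\frac{\Pe^{-\frac{1-\gamma}{\gamma}}}{\nu},\qquad\Ka:=\frac{\tch}{\tdis}.
\]

\begin{theorem}[Global solutions at high Karlovitz number]\label{t:Ka}
Let $\beta=1$, $\gamma\in(0,1)$ and $R\ge1$. There is $C_*=C_*(d,\ell,v^*,\gamma,R)$ with the following property. Suppose that $\kappa_+\le R\kappa_-$, that
\[
\theta_k^2\ge\nu|k|^{-d-2\gamma}\quad\text{for }1\le|k|\le\Ldis,
\]
and that $\Ka\ge C_*L^{\frac2\gamma+\frac2d}$, where $L:=\log(eN\,\Pe)$. Then, for all $v_0$ with $\|v_0\|_\infty\le N$,
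\[
\P(\Omega_{KN})\ge1-\exp\Big(-\frac1{C_*}\Big(\frac{\Ka}{L^{2/\gamma}}\Big)^{d/2}\Big).
\]
\end{theorem}

For fixed $f$, $N$ and $\nu$, we have $\Ka\eqsim\kappa_+^{-(1-\gamma)/\gamma}$ as $\kappa_+\to0$, unless $f$ vanishes on $[0,2KN]^\ell$, in which case $\Ka$ is larger. This gives Theorem \ref{t:intro1}. The data and the reaction rates may also be large. For kinetics of order $h$ with rate constants of size $\lambda$, the theorem allows $\lambda N^{h-1}$ up to $\nu\,\Pe^{(1-\gamma)/\gamma}$, apart from logarithms.

Theorem \ref{t:Ka} is a consequence of a criterion that applies to any spectrum.

\begin{theorem}[A general criterion]\label{t:criterion}
Let $\beta=1$. There is $C_1=C_1(d,\ell,v^*)\ge1$ with the following property. Let $\vartheta\ne0$ be admissible and finitely supported, with $\vartheta_k\le\theta_k$ for all $k$. Set
\[
\mu:=\|\vartheta\|_{\ell^2}^2,\qquad V:=\|\vartheta\|_{\ell^\infty}^2/\mu,\qquad G:=(\kappa_-\tch)^{-d/2}\ge1 .
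\]
If $\mu\ge C_1\kappa_+\log(eN)\log(eG)$, then for all $v_0$ with $\|v_0\|_\infty\le N$,
\begin{equation}\label{eq:criterion}
\P(\Omega_{KN})\ge1-C_1\frac{\mu}{\kappa_-}\,G^2\log(eN)\exp\Big(-\frac{1}{C_1VG}\Big).
\end{equation}
\end{theorem}

Here $\mu$ is the eddy diffusivity of $\vartheta$, $V$ is the volume of its eddies, and $1/G$ is the volume explored by molecular diffusion in one chemical time. The rest of the noise is unrestricted. Taking $\vartheta=\theta$ with $\mu$ large and then $\|\theta\|_{\ell^\infty}$ small gives the conclusion of \cite[Theorem 1.1]{AKT}, with an explicit probability and with no hypothesis on boundary equilibria or on the conserved masses.

Our second main result holds with probability one.

\begin{theorem}[Almost sure global well-posedness]\label{t:as}
Let $\beta\in(0,1)$, $\gamma\in(0,1-\beta)$ and $\nu>0$. Suppose that $\theta_k^2\ge\nu|k|^{-d-2\gamma}$ for all $k\in\Z^d_0$, and that $|\nabla f(v)|\le C(1+|v|)^{h-1}$ for some $h\ge1$. Then, for all $\nu_i>0$ and all bounded $v_0\ge0$, we have $\tau=\infty$ a.s. Moreover, there is $M_0$, depending on $v_0$ only through $\|v_0\|_\infty$, such that
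\[
\P(\Omega_M)\ge1-\exp\big(-M^{(1-\beta-\gamma)/3}\big)\quad\text{for all }M\ge M_0.
\]
\end{theorem}

Finally, at small Karlovitz number the noise cannot suppress growth that occurs in the deterministic system.

\begin{proposition}[Optimality of the Karlovitz threshold]\label{p:optimal}
Let $\beta=1$, $\gamma\in(0,1)$, $\nu>0$ and $N\ge1$. Let $\wh f$ satisfy Assumption \ref{ass:f}, and let $d_i>0$ with $\max_id_i=1$. Let $\wh v\ge0$ be a smooth solution of $\partial_t\wh v_i=d_i\Delta\wh v_i+\wh f_i(\wh v)$ on $[0,T]\times\T^d$ with $\|\wh v(0)\|_\infty\le N$, and let $M<\max_{t\le T}\|\wh v(t)\|_\infty$. For $\kappa\in(0,\nu]$ and $n\in\N$, consider \eqref{eq:RDE} with
\[
\nu_i=\kappa d_i,\qquad f=\kappa n^2\wh f,\qquad v_0(x)=\wh v(0,nx),\qquad\theta_k^2=\nu|k|^{-d-2\gamma}\one_{\{|k|\le\Ldis\}}.
\]
\begin{enumerate}[{\rm(1)}]
\item\label{it:opt1} We have $\P(\Omega_M)\le C\,\Ka$, with $C$ independent of $\kappa$ and $n$.
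\item\label{it:opt2} For the reaction $2S_1+S_3\rightleftarrows S_2+S_3$, one can choose $N$, $d_i$ and $\wh v$ so that $M=KN$ is allowed.
\end{enumerate}
\end{proposition}

Thus the estimate of Theorem \ref{t:Ka} is false for small $\Ka$, however large $\Pe$ is. By \ref{it:opt1}, any substitute bound that held uniformly as $\Ka\to0$, with probability bounded below, would imply global existence for the deterministic system. The proposition concerns a priori bounds; we do not construct solutions that blow up.

\subsection{Proof strategy}
Within one chemical time, the reaction changes a concentration by at most $N$, while molecular diffusion averages it over a volume $1/G$. It is therefore enough to bound averages of the entropy density against densities $\psi$ with $\|\psi\|_\infty\lesssim G$. This reduction is carried out in Section \ref{s:reduction}.

In Section \ref{s:max} we extract from the noise an independent part with spectrum $\vartheta$, and we condition on the remainder. The extracted part supplies a diffusivity $\mu$ common to all species. We test the entropy density against the solution $\psi_s$ of the backward equation that has diffusivity $\mu$ and is advected by the remainder. The reaction term has a good sign, and two errors are left. Differential diffusion is controlled by the Fisher information of $\psi_s$, whose time integral is at most $\mu^{-1}\log\|\psi\|_\infty$. The extracted noise leaves a martingale with quadratic variation of relative size $V\|\psi\|_\infty$. \emph{Neither error depends on the reaction rate, on the time horizon, or on the remainder of the noise.}

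For $\beta=1$ one choice of $\vartheta$ suffices (Section \ref{s:Ka}). For $\beta<1$ we let $\vartheta$ move to larger scales as $\psi_s$ spreads (Section \ref{s:as}). In both cases, the finiteness of the total entropy dissipation makes the failure probabilities summable over the infinite time axis.

\section{Reduction to local averages of the entropy}\label{s:reduction}

\subsection{Regularized RDEs with cutoff}
Fix $v_0$ and $N\ge N_0:=\max\{1,\|v_0\|_\infty\}$. Let $\chi\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $v\in\R^\ell$, set
\[
g(v):=f(v^+)\prod_{j=1}^\ell\chi\Big(\frac{v_j}{KN}\Big).
\]
Then $g$ is bounded and Lipschitz, equals $f$ on $[0,KN]^\ell$, and satisfies \eqref{eq:entropy_ineq}. Moreover, $g_i(v)\ge-\Lip(g)v_i^+$, and $g(v)=0$ if some $v_j\ge2KN$. For $m\in\N$, put
\[
\theta^m_k:=\theta_k\one_{\{|k|\le m\}},\qquad\epsilon_m:=\|\theta\|_{\ell^2}^2-\|\theta^m\|_{\ell^2}^2,\qquad\mathcal L_i:=\epsilon_m\Delta-\nu_i(-\Delta)^\beta .
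\]
Choose smooth data $w_0^m\to v_0$ in $L^2$ with $0<w^m_{0,i}\le N_0$, and let $w=w^m$ solve
\begin{equation}\label{eq:reg}
\dd w_i=\big(\mathcal L_iw_i+g_i(w)\big)\dd t+\sum_{k,\alpha}\theta^m_k(\sigma_{k,\alpha}\cdot\nabla)w_i\circ\dd B^{k,\alpha}_t,\qquad w(0)=w_0^m.
\end{equation}
Let $S_i(t,s)$ be the solution operator of the $i$-th equation with $g$ omitted. From now on, no constant depends on $m$.

\begin{lemma}[Pathwise properties]\label{l:pathwise}
Almost surely, the following hold.
\begin{enumerate}[{\rm(1)}]
\item The operator $S_i(t,s)$ depends only on the increments of the noise in $[s,t]$. It preserves positivity, constants and the mean, it maps $L^1$ into $C^\infty$ for $t>s$, and
\begin{equation}\label{eq:Nash}
\|S_i(t,s)z-\overline z\|_\infty\le C(d,\beta)\,\big(\nu_i(t-s)\big)^{-\frac d{2\beta}}\|z\|_1 .
\end{equation}
\item The system \eqref{eq:reg} has a unique global solution. It is smooth in space, satisfies $0<w_i\le2KN$, and obeys Duhamel's formula.
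\item The entropy density $u:=H(w)$ satisfies
\begin{equation}\label{eq:u}
\dd u=D\,\dd t+\sum_{k,\alpha}\theta^m_k(\sigma_{k,\alpha}\cdot\nabla)u\circ\dd B^{k,\alpha}_t,\qquad D\le\epsilon_m\Delta u-\sum_i\nu_iH_i'(w_i)(-\Delta)^\beta w_i,
\end{equation}
and
\begin{equation}\label{eq:dissipation}
\overline{u(t)}+\sum_i\nu_i\int_0^t\big\langle\log w_i,(-\Delta)^\beta w_i\big\rangle\,\dd s\le\overline{u(0)}\le\mathcal E_{N_0},
\end{equation}
where each term of the sum is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\dd X=-\sum_{k,\alpha}\theta_k^m\sigma_{k,\alpha}(X)\circ\dd B^{k,\alpha}$ generates a flow $X_t$ of smooth volume-preserving diffeomorphisms. By the It\^o--Wentzell formula, the substitution $\wt w(t,x)=w(t,X_t(x))$ turns \eqref{eq:reg} into the pathwise system
\[
\partial_t\wt w_i=\big[\mathcal L_i\big(\wt w_i(t,X_t^{-1}(\cdot))\big)\big](X_t)+g_i(\wt w);
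\]
see \cite[Chapters 3, 4 and 6]{Kunita}. On bounded time intervals this system is uniformly parabolic of second order, with coefficients smooth in $x$ and H\"older in $t$. If $\beta<1$, then $\epsilon_m>0$ and the nonlocal term is of lower order. The generators are self-adjoint, annihilate constants and obey the maximum principle. Classical parabolic theory and the properties of $g$ now give (1) and (2), except for \eqref{eq:Nash}.

Let $z$ have mean zero. Splitting its Fourier series at $|k|=r$ gives
\[
\|z\|_2^2\le Cr^d\|z\|_1^2+r^{-2\beta}\|(-\Delta)^{\beta/2}z\|_2^2\quad\text{for all }r>0.
\]
Since $X_t$ preserves volume, $z_t=S_i(t,s)z$ satisfies $\|z_t\|_1\le\|z\|_1$ and
\[
\frac{\dd}{\dd t}\|z_t\|_2^2\le-2\nu_i\|(-\Delta)^{\beta/2}z_t\|_2^2\le-C^{-1}\nu_i\|z_t\|_2^{2+4\beta/d}\|z\|_1^{-4\beta/d}.
\]
Hence $\|z_t\|_2\le C(\nu_i(t-s))^{-d/(4\beta)}\|z\|_1$. The same argument applies to the adjoint evolution, and composing the two bounds gives \eqref{eq:Nash}.

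For (3), the chain rule gives $D=\sum_iH_i'(w_i)(\mathcal L_iw_i+g_i(w))$. The bound on $D$ follows from \eqref{eq:entropy_ineq} and the convexity of $H_i$. Integrating over $\T^d$ yields \eqref{eq:dissipation}. The sign of the dissipation follows from an integration by parts if $\beta=1$. If $\beta<1$, it follows from
\begin{equation}\label{eq:form}
\langle\varphi,(-\Delta)^\beta z\rangle=\frac12\iint\big(\varphi(x)-\varphi(y)\big)\big(z(x)-z(y)\big)\rho_\beta(x-y)\,\dd x\,\dd y,
\end{equation}
where $\rho_\beta\ge0$ is the even jump kernel of $(-\Delta)^\beta$ on $\T^d$.
\end{proof}

The next lemma, proved in Appendix \ref{app}, allows us to work with \eqref{eq:reg} only.

\begin{lemma}[Removing the regularization]\label{l:approx}
We have
\[
\P(\Omega_{KN})\ge\limsup_{m\to\infty}\P\Big(\sup_{t\ge0}\|w^m(t)\|_\infty\le KN\Big).
\]
\end{lemma}

\subsection{From local averages to pointwise bounds}
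For $\Gamma\ge1$, let $\mathcal P_\Gamma$ be the set of smooth, strictly positive densities bounded by $\Gamma$.

\begin{lemma}\label{l:pointwise}
Let $\delta>0$ and $\Gamma\ge1$ be such that $\delta\sup|g_i|\le N$ and $\|S_i(t+\delta,t)\|_{L^1\to L^\infty}\le\Gamma$ a.s., for all $i$ and $t$. Set $t_n=n\delta$ and
\[
Z_n(\psi):=\Big(\frac{\langle u(t_n),\psi\rangle}{\EN}-2\Big)^+.
\]
Then, for all $p\ge1$,
\[
\P\Big(\sup_{t\ge0}\|w(t)\|_\infty>KN\Big)\le\ell\,\Gamma\sum_{n\ge1}\,\sup_{\psi\in\mathcal P_\Gamma}\E\,Z_n(\psi)^p .
\]
\end{lemma}

\begin{proof}
Let $\Psi_{n,i}:=\big(S_i(t_{n+1},t_n)u(t_n)/\EN-2\big)^+$. Note that $\Psi_{0,i}=0$. For fixed $x$, we have $\Psi_{n,i}(x)=Z_n(\psi^x)$, where $\psi^x$ is the kernel of $S_i(t_{n+1},t_n)$ at $x$. This is a density bounded by $\Gamma$, and it is independent of $u(t_n)$. Every such density is an $L^1$-limit of elements of $\mathcal P_\Gamma$, and $u$ is bounded. Therefore
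\[
\E\|\Psi_{n,i}\|_p^p\le\sup_{\psi\in\mathcal P_\Gamma}\E\,Z_n(\psi)^p.
\]
By Markov's inequality, it suffices to prove that $w_i\le KN$ on the event where $\Gamma\|\Psi_{n,i}\|_p^p\le1$ for all $n$ and $i$.

On this event, Jensen's inequality gives $(S_i(t_{n+2},t_{n+1})\Psi_{n,i})^p\le\Gamma\|\Psi_{n,i}\|_p^p\le1$. Using Jensen's inequality again, together with $H_i(w_i)\le u$, we obtain
\[
H_i\big(S_i(t_{n+2},t_n)w_i(t_n)\big)\le S_i(t_{n+2},t_n)u(t_n)\le3\EN .
\]
By \eqref{eq:K}, $S_i(t,t_n)w_i(t_n)\le(K-3)N$ for $t=t_{n+2}$, and hence for all $t\ge t_{n+2}$. Duhamel's formula then gives $w_i(t)\le(K-3)N+3\delta\sup|g_i|\le KN$ for $t\in[t_{n+2},t_{n+3}]$. For $t\le t_2$, it gives $w_i(t)\le3N$.
\end{proof}

\section{A maximum principle for local averages of the entropy}\label{s:max}
This section contains the main estimate. Constants depend only on $d$, $\ell$ and $v^*$.

\begin{proposition}[Maximum principle for local averages]\label{p:max}
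Let $0\le s_*<t$ and let $\psi$ be a smooth, strictly positive density. Let $(\vartheta(s))_{s\in[s_*,t]}$ be a deterministic, piecewise constant family of nonzero admissible sequences with $\vartheta_k(s)\le\theta^m_k$. Set $\mu(s)=\|\vartheta(s)\|_{\ell^2}^2$.

On an extension of the probability space, there are random smooth positive densities $(\psi_s)_{s\in[s_*,t]}$ with $\psi_t=\psi$, and a continuous martingale $\M$ with $\M_{s_*}=0$, such that a.s.
\begin{equation}\label{eq:max}
\langle u(t),\psi\rangle\le\langle u(s_*),\psi_{s_*}\rangle+C\kappa_+\EN\log(eN)\int_{s_*}^t\|\nabla\sqrt{\psi_s}\|_2^{2\beta}\,\dd s+\M_t .
\end{equation}
For $s_*\le s<s'\le t$, these densities satisfy
\begin{gather}
\|\psi_s\|_\infty\le\|\psi_{s'}\|_\infty,\qquad\|\psi_s-1\|_\infty\le C\Big(\int_s^{s'}\mu(r)\,\dd r\Big)^{-d/2},\label{eq:psi1}\\
\int_s^{s'}\mu(r)\|\nabla\psi_r\|_2^2\,\dd r\le\|\psi_{s'}\|_\infty,\qquad\int_s^{s'}\mu(r)\|\nabla\sqrt{\psi_r}\|_2^2\,\dd r\le\log\|\psi_{s'}\|_\infty .\label{eq:psi2}
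\end{gather}
Finally, $[\M]_t=\int_{s_*}^tq(s)\,\dd s$, where
\begin{align}
q(s)&\le C\|\vartheta(s)\|_{\ell^\infty}^2\,\EN^2\,\|\nabla\psi_s\|_2^2,\label{eq:q1}\\
q(s)&\le C\|\vartheta(s)\|_{\ell^\infty}^2\,\|\nabla u(s)\|_2^2\,\|\psi_s-1\|_\infty^2,\label{eq:q2}\\
q(s)&\le C\mu(s)\,\|u(s)-\overline{u(s)}\|_2^2\,\|\nabla\psi_s\|_2^2.\label{eq:q3}
\end{align}
\end{proposition}

Differential diffusion is handled by the following inequality, whose right-hand side contains no derivative of the concentration.

\begin{lemma}[Differential diffusion and Fisher information]\label{l:Fisher}
Let $z$ be smooth with $0<z\le2KN$, and let $\psi$ be a smooth, strictly positive density. Then
\[
-\big\langle\psi H_i'(z),(-\Delta)^\beta z\big\rangle\le C\EN\log(eN)\,\|\nabla\sqrt\psi\|_2^{2\beta}.
\]
\end{lemma}

\begin{proof}
If $\beta=1$, the left-hand side equals
\[
-\int\psi\frac{|\nabla z|^2}{z}-\int H_i'(z)\nabla z\cdot\nabla\psi\ \le\ \int z\,H_i'(z)^2\,\frac{|\nabla\psi|^2}{4\psi},
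\]
and \eqref{eq:Hbounds} gives the claim.

Let $\beta<1$. We use \eqref{eq:form}, whose integrand is symmetric in $x$ and $y$. Suppose that $a:=z(x)\ge b:=z(y)$. Put $\lambda=|H_i'(a)|$ and $\xi=|\sqrt{\psi(x)}-\sqrt{\psi(y)}|$. We have
\[
H_i'(b)=H_i'(a)-\log\frac ab\le H_i'(a)-\frac{a-b}{a},\qquad|\psi(x)-\psi(y)|\le\xi^2+2\sqrt{\psi(y)}\,\xi .
\]
Consequently,
\begin{align*}
-\big(\psi(x)H_i'(a)-\psi(y)H_i'(b)\big)(a-b)
&\le(a-b)\lambda\big(\xi^2+2\sqrt{\psi(y)}\,\xi\big)-\psi(y)\frac{(a-b)^2}{a}\\
&\le a(\lambda+\lambda^2)\,\xi^2 .
\end{align*}
By \eqref{eq:Hbounds} and \eqref{eq:form}, the left-hand side in the lemma is at most $C\EN\log(eN)\|(-\Delta)^{\beta/2}\sqrt\psi\|_2^2$. The claim follows by interpolation, since $\|\sqrt\psi\|_2=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:max}]
\emph{Step 1: (Splitting the noise).} Enlarge the probability space by an independent copy $\wt B$ of the family $B$. Put $\vartheta_k''(s)=((\theta_k^m)^2-\vartheta_k(s)^2)^{1/2}$, which is admissible. For each $(k,\alpha)$, choose a piecewise constant angle $\phi(s)$ with $\vartheta_k=\theta^m_k\cos\phi$ and $\vartheta_k''=\theta^m_k\sin\phi$ on $[s_*,t]$, and set
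\[
\dd B'=\cos\phi\,\dd B+\sin\phi\,\dd\wt B,\qquad\dd B''=\sin\phi\,\dd B-\cos\phi\,\dd\wt B .
\]
Then $B'$ and $B''$ are independent families of Brownian motions. Together they generate the same filtration as $(B,\wt B)$, and on $[s_*,t]$,
\[
\theta^m_k\,\dd B^{k,\alpha}=\vartheta_k\,\dd B'^{\,k,\alpha}+\vartheta_k''\,\dd B''^{\,k,\alpha}.
\]
Let $Y_s$ be the volume-preserving flow of $\dd Y=-\sum_{k,\alpha}\vartheta_k''\sigma_{k,\alpha}(Y)\circ\dd B''^{\,k,\alpha}$ with $Y_{s_*}=\mathrm{id}$. Put $\wt u(s,x)=u(s,Y_s(x))$. In the It\^o--Wentzell formula for $\wt u$, the terms driven by $B''$ cancel. We convert the remaining integrals to It\^o form. Since $Y$ has no covariation with $B'$, \eqref{eq:u} and \eqref{eq:corrector} give
\begin{equation}\label{eq:utilde}
\dd\wt u=(D+\mu\Delta u)(Y_s)\,\dd s+\sum_{k,\alpha}\vartheta_k\,(\sigma_{k,\alpha}\cdot\nabla u)(Y_s)\,\dd B'^{\,k,\alpha}_s .
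\end{equation}
Let $\mathscr G_s$ be generated by $B'$ up to time $s$ and by the \emph{entire} path of $B''$. Then $B'$ is a $(\mathscr G_s)$-Brownian motion. The stochastic integrals in \eqref{eq:utilde} are limits of the same Riemann sums in both filtrations, so \eqref{eq:utilde} remains valid for $(\mathscr G_s)$.

\smallskip
\emph{Step 2: (The test function).} For each path of $B''$, solve the backward parabolic problem
\[
-\partial_s\wt\psi_s=(\mu(s)+\epsilon_m)(\Delta\psi_s)(Y_s),\qquad\psi_s:=\wt\psi_s(Y_s^{-1}),\qquad\wt\psi_t=\psi(Y_t).
\]
Its solution is $\mathscr G_{s_*}$-measurable, smooth in space, and piecewise $C^1$ in time. The proof of Lemma \ref{l:pathwise}(1), run backwards in time with $\beta=1$, shows that each $\psi_s$ is a positive density and that \eqref{eq:psi1} holds. For smooth $\Phi$, volume preservation gives
\[
\frac{\dd}{\dd s}\int\Phi(\psi_s)=(\mu(s)+\epsilon_m)\int\Phi''(\psi_s)|\nabla\psi_s|^2 .
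\]
Take $\Phi(r)=r^2$ and $\Phi(r)=r\log r$. Every density satisfies $\int\psi^2\le\|\psi\|_\infty$ and $0\le\int\psi\log\psi\le\log\|\psi\|_\infty$, so \eqref{eq:psi2} follows.

\smallskip
\emph{Step 3: (Conclusion).} We apply the product rule to $\langle\wt u(s),\wt\psi_s\rangle=\langle u(s),\psi_s\rangle$ in the filtration $(\mathscr G_s)$ and change variables. The terms containing $\mu$ cancel, and we get
\[
\dd\langle u,\psi_s\rangle=\langle D-\epsilon_m\Delta u,\psi_s\rangle\,\dd s+\dd\M_s,\qquad\dd\M_s:=\sum_{k,\alpha}\vartheta_k\langle\sigma_{k,\alpha}\cdot\nabla u,\psi_s\rangle\,\dd B'^{\,k,\alpha}_s .
\]
Now \eqref{eq:max} follows from \eqref{eq:u} and Lemma \ref{l:Fisher}. Since $\sigma_{k,\alpha}$ is divergence free,
\[
\langle\sigma_{k,\alpha}\cdot\nabla u,\psi_s\rangle=-\langle\sigma_{k,\alpha},(u-\overline u)\nabla\psi_s\rangle=\langle\sigma_{k,\alpha},(\psi_s-1)\nabla u\rangle .
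\]
Together with \eqref{eq:Bessel} and $0\le u\le C\EN$, these two expressions give \eqref{eq:q1} and \eqref{eq:q2}. The first expression and $\|\sigma_{k,\alpha}\|_\infty\le C$ give \eqref{eq:q3}. By \eqref{eq:q1} and \eqref{eq:psi2}, $[\M]_t$ is bounded by a deterministic constant, so $\M$ is a true martingale.
\end{proof}

We shall combine the proposition with the Burkholder--Davis--Gundy inequality in the following form \cite{CK}. There is a universal $C$ such that every continuous martingale starting from zero satisfies
\begin{equation}\label{eq:BDG}
\E|\M_t|^p\le(Cp)^{p/2}\,\E[\M]_t^{p/2}\quad\text{for all }p\ge2 .
\end{equation}

\section{Fickian diffusion -- Proof of Theorems \ref{t:Ka} and \ref{t:criterion}}\label{s:Ka}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Take $m$ so large that $\vartheta\le\theta^m$. By \eqref{eq:Nash}, Lemma \ref{l:pointwise} applies with $\delta=\tch$ and $\Gamma=CG$. Fix $n\ge1$ and $\psi\in\mathcal P_\Gamma$, and apply Proposition \ref{p:max} on $[0,t_n]$ with the constant family $\vartheta$.

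\smallskip
\emph{Step 1: If $C_1$ is large, then $Z_n(\psi)\le|\M_{t_n}|/\EN$.} The first term on the right of \eqref{eq:max} is at most $\EN$, because $u(0)\le\EN$. By \eqref{eq:psi2}, the second term is at most $C\kappa_+\EN\log(eN)\,\mu^{-1}\log\Gamma$. This is at most $\EN$ by the hypothesis on $\mu$.

\smallskip
\emph{Step 2: There are random variables $Q_n$, which do not depend on $\psi$, such that}
\[
\frac{[\M]_{t_n}}{\EN^2}\le\min\{C_2VG,\,Q_n\},\qquad\sum_{n\ge1}Q_n\le C\frac{\mu}{\kappa_-}VG^2\log(eN).
\]
The bound by $C_2VG$ follows from \eqref{eq:q1} and \eqref{eq:psi2}. Since $\mu\ge\kappa_-$, the two estimates in \eqref{eq:psi1} give
\[
\|\psi_s-1\|_\infty\le CG\Big(1+\frac{t_n-s}{\delta}\Big)^{-d/2}.
\]
By \eqref{eq:q2}, we may therefore take
\[
Q_n:=\frac{C\mu VG^2}{\EN^2}\int_0^{t_n}\Big(1+\frac{t_n-s}\delta\Big)^{-d}\|\nabla u(s)\|_2^2\,\dd s .
\]
As $d\ge2$, the sum of the weights over all $n$ with $t_n\ge s$ is bounded uniformly in $s$. It remains to note that, by \eqref{eq:Hbounds} and \eqref{eq:dissipation},
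\[
\int_0^\infty\|\nabla u\|_2^2\,\dd s\le C\EN\log(eN)\sum_i\int_0^\infty\!\!\int_{\T^d}\frac{|\nabla w_i|^2}{w_i}\,\dd x\,\dd s\le\frac{C\EN^2\log(eN)}{\kappa_-}.
\]

\smallskip
\emph{Step 3: (Conclusion).} By Steps 1 and 2 and \eqref{eq:BDG}, for $p\ge2$,
\[
\E\,Z_n(\psi)^p\le(Cp)^{p/2}(C_2VG)^{p/2-1}\,\E\,Q_n .
\]
Lemma \ref{l:pointwise} then gives
\[
\P\Big(\sup_{t\ge0}\|w(t)\|_\infty>KN\Big)\le C\frac{\mu}{\kappa_-}G^2\log(eN)\,(C_3\,p\,VG)^{p/2}.
\]
Choose $p=(eC_3VG)^{-1}$, so that the last factor equals $e^{-p/2}$. If $p\ge2$, then \eqref{eq:criterion} follows from Lemma \ref{l:approx}. If $p<2$, the right-hand side of \eqref{eq:criterion} is nonpositive once $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Ka}]
Here constants may also depend on $\gamma$ and $R$. We have $1\le\Ka=\kappa_+\tch\Pe^{1/\gamma}\le\Pe^{1/\gamma}$. Hence
\[
G\le\big(R\,\Pe^{1/\gamma}/\Ka\big)^{d/2}\quad\text{and}\quad\log(eG)\le CL .
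\]
For a constant $A\ge1$, set
\[
\Lambda:=\Big(\frac{\Pe}{AL^2}\Big)^{\frac1{2\gamma}},\qquad\vartheta_k^2:=\nu\Lambda^{-d-2\gamma}\one_{\{|k|\le\Lambda\}}.
\]
If $C_*\ge A^{1/\gamma}$, then $1\le\Lambda\le\Ldis$, and so $0\neq\vartheta\le\theta$. Counting lattice points gives $\mu\eqsim\nu\Lambda^{-2\gamma}=A\kappa_+L^2$ and $V\eqsim\Lambda^{-d}$, with constants depending only on $d$. We fix $A$ so large that the hypothesis of Theorem \ref{t:criterion} holds. Then
\[
\frac1{VG}\eqsim(\Lambda^2\kappa_-\tch)^{d/2}\ge\frac1C\Big(\frac{\Ka}{L^{2/\gamma}}\Big)^{d/2}.
\]
The factor in front of the exponential in \eqref{eq:criterion} is at most $CL^3\Pe^{d/\gamma}\le e^{CL}$. By hypothesis, $(\Ka/L^{2/\gamma})^{d/2}\ge C_*^{d/2}L$. For $C_*$ large, this factor is therefore absorbed by half of the exponent.
\end{proof}

\section{Almost sure global well-posedness -- Proof of Theorem \ref{t:as}}\label{s:as}
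In this section, constants may depend on all parameters of the equation and on $N_0$, but not on $N$, $m$, $n$ or $\psi$. We take $N$ large in terms of these constants.

\begin{proof}[Proof of Theorem \ref{t:as}]
Set
\[
\eta:=\frac{1-\beta-\gamma}{2d}>0,\qquad\delta:=N^{-h},\qquad r_j:=2^jN^{-h/\beta},\qquad\Gamma:=r_0^{-d}.
\]
We have $\sup|g_i|\le CN^h$ and $\Lip(g)\le CN^{h-1}$. Together with \eqref{eq:Nash}, this shows that Lemma \ref{l:pointwise} applies for $N$ large, and that $\delta\,\Lip(g)\le1$.

Let $J$ be the largest index with $r_J\le N^{-1/(2d)}$. Then $1\le J\le C\log N$ and $r_J^{-d}\le2^dN^{1/2}$. For $0\le j<J$, define
\[
\Lambda_j:=\frac{N^\eta}{r_j},\qquad(\vartheta^j_k)^2:=\nu\Lambda_j^{-d-2\gamma}\one_{\{|k|\le\Lambda_j\}},\qquad\mu_j:=\|\vartheta^j\|_{\ell^2}^2,\qquad\delta_j:=\frac{Ar_j^2}{\mu_j},
\]
where $A$ is fixed in Step 1. For $m\ge\Lambda_0$, we have $\vartheta^j\le\theta^m$. Moreover,
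\begin{equation}\label{eq:scales}
\mu_j^{-1}\eqsim N^{2\gamma\eta}r_j^{-2\gamma},\qquad\|\vartheta^j\|_{\ell^\infty}^2/\mu_j\eqsim N^{-\eta d}r_j^d .
\end{equation}
Fix $n\ge1$ and $\psi\in\mathcal P_\Gamma$. Put $s_0=t_n$ and $s_{j+1}=(s_j-\delta_j)^+$. We apply Proposition \ref{p:max} on $[s_J,t_n]$, with $\vartheta(s)=\vartheta^j$ for $s\in(s_{j+1},s_j]$. Empty intervals are ignored.

\smallskip
\emph{Step 1: (Spreading of the test function). If $A$ is large, then $\|\psi_{s_j}\|_\infty\le r_j^{-d}$ for all $j\le J$ with $s_j>0$.} For $j=0$, this is the definition of $\Gamma$. If $s_{j+1}>0$, then \eqref{eq:psi1} gives
\[
\|\psi_{s_{j+1}}\|_\infty\le1+C(d)A^{-d/2}r_j^{-d}.
\]
This is at most $r_{j+1}^{-d}$ when $C(d)A^{-d/2}\le2^{-d-1}$, because $r_{j+1}^{-d}\ge N^{1/2}\ge2$.

\smallskip
\emph{Step 2: We have $Z_n(\psi)\le|\M_{t_n}|/\EN$ and $t_n-s_J\le1$.} If $s_J=0$, the first term on the right of \eqref{eq:max} is at most $\mathcal E_{N_0}$. If $s_J>0$, then by Step 1 and \eqref{eq:dissipation} it is at most $r_J^{-d}\,\overline{u(s_J)}\le CN^{1/2}$. In both cases it is at most $\EN$.

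For the second term, H\"older's inequality, \eqref{eq:psi2}, Step 1 and \eqref{eq:scales} give
\begin{align*}
\int_{s_J}^{t_n}\|\nabla\sqrt{\psi_s}\|_2^{2\beta}\,\dd s
&\le\sum_{j<J}\delta_j^{1-\beta}\Big(\frac{\log\Gamma}{\mu_j}\Big)^{\beta}
\le CN^{2\gamma\eta}\log N\sum_{j<J}r_j^{2(1-\beta-\gamma)}\\
&\le CN^{-2(1-\gamma)\eta}\log N .
\end{align*}
The last inequality is where $\beta+\gamma<1$ is used: the sum is geometric, and $r_J^{2(1-\beta-\gamma)}\le N^{-2\eta}$. Hence the second term in \eqref{eq:max} is also at most $\EN$ for $N$ large. In the same way,
\[
t_n-s_J\le\sum_{j<J}\delta_j\le CN^{2\gamma\eta}r_J^{2-2\gamma}\le CN^{-2(1-\gamma)\eta}\le1.
\]

\smallskip
\emph{Step 3: Let $\varepsilon:=N^{-\eta d}\log N$. There are random variables $Q_n$, which do not depend on $\psi$, such that}
\[
\frac{[\M]_{t_n}}{\EN^2}\le C\varepsilon,\qquad\frac{[\M]_{t_n}^2}{\EN^4}\le Q_n,\qquad\sum_{n\ge1}Q_n\le N^C .
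\]
By \eqref{eq:q1}, \eqref{eq:psi2}, Step 1 and \eqref{eq:scales}, each of the $J$ intervals contributes at most $C\EN^2N^{-\eta d}$ to $[\M]_{t_n}$. This proves the first bound.

Next, let $y(s):=\sum_i\|w_i(s)-\overline{w_i(s)}\|_2^2$. For $a,b\in[0,2KN]$,
\[
|H_i(a)-H_i(b)|\le\|H_i'\|_{L^2(0,2KN)}|a-b|^{1/2}\le C\EN|a-b|^{1/2}.
\]
Therefore $\|u-\overline u\|_2^4\le\|u-H(\overline w)\|_2^4\le C\EN^4\,y$. By \eqref{eq:q3}, \eqref{eq:psi2} and Step 2, the second bound holds with
\[
Q_n:=C\Gamma^2\sup\big\{y(s):(t_n-1)^+\le s\le t_n\big\}.
\]
The pathwise energy identity gives $y'\le2\langle g(w)-g(\overline w),w-\overline w\rangle\le2\,\Lip(g)\,y$. As $\delta\,\Lip(g)\le1$, it follows that
\[
\sup_{[t_j,t_{j+1}]}y\le\frac C\delta\int_{t_{j-1}}^{t_j}y\,\dd s\quad\text{for }j\ge1,\qquad\sup_{[0,t_1]}y\le C.
\]
By \eqref{eq:form} and $w_i\le2KN$,
\[
\langle\log w_i,(-\Delta)^\beta w_i\rangle\ge\frac{\|(-\Delta)^{\beta/2}w_i\|_2^2}{2KN}\ge\frac{\|w_i-\overline{w_i}\|_2^2}{2KN}.
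\]
Thus \eqref{eq:dissipation} gives $\int_0^\infty y\,\dd s\le CN$. Each interval $[t_j,t_{j+1}]$ meets at most $C/\delta$ of the intervals $[(t_n-1)^+,t_n]$. Hence $\sum_nQ_n\le C\Gamma^2\delta^{-2}N\le N^C$.

\smallskip
\emph{Step 4: (Conclusion).} By Steps 2 and 3 and \eqref{eq:BDG}, for $p\ge4$,
\[
\E\,Z_n(\psi)^p\le(Cp)^{p/2}(C\varepsilon)^{p/2-2}\,\E\,Q_n.
\]
Lemma \ref{l:pointwise} gives
\[
\P\Big(\sup_{t\ge0}\|w(t)\|_\infty>KN\Big)\le N^C(C_4\,p\,\varepsilon)^{p/2}.
\]
Choose $p=(eC_4\varepsilon)^{-1}$, which exceeds $4$ for $N$ large. Since $\eta d=(1-\beta-\gamma)/2$, Lemma \ref{l:approx} yields
\[
1-\P(\Omega_{KN})\le N^C\exp\Big(-\frac{N^{(1-\beta-\gamma)/2}}{C\log N}\Big)\le\exp\big(-(KN)^{(1-\beta-\gamma)/3}\big)
\]
for all sufficiently large real $N$. This is the stated estimate, with $M=KN$. Letting $N\to\infty$ gives $\P(\tau=\infty)=1$.
\end{proof}

\section{Small Karlovitz numbers -- Proof of Proposition \ref{p:optimal}}

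\begin{proof}[Proof of Proposition \ref{p:optimal}]
Constants do not depend on $\kappa$ or $n$. Put $\omega:=\Ldis^2/n^2$ and $T':=T/(\kappa n^2)$. By the definition of $\tch$, we have $\omega\le C\,\Ka$. For \ref{it:opt1}, it thus suffices to prove $\P(\Omega_M)\le C\omega$, and we may assume $\omega\le1$.

\smallskip
\emph{Step 1: (The flow is almost rigid up to time $T'$).} Let $X_t$ be the flow generated by the noise, and let $\mathsf J=DX_t$. Since $a_{k,\alpha}\perp k$, we have $(D\sigma_{k,\alpha})^2=0$ and $(\sigma_{k,\alpha}\cdot\nabla)D\sigma_{k,\alpha}=0$. Hence there are no It\^o corrections, and
\[
\dd\mathsf J=-\sum_{k,\alpha}\theta_k\,D\sigma_{k,\alpha}(X)\,\mathsf J\,\dd B^{k,\alpha},\qquad\dd\mathsf J^{-1}=\sum_{k,\alpha}\theta_k\,\mathsf J^{-1}D\sigma_{k,\alpha}(X)\,\dd B^{k,\alpha}.
\]
Moreover, $T'\sum_k\theta_k^2|k|^2\le CT'\nu\Ldis^{2-2\gamma}=CT\omega$. The It\^o isometry and Gr\"onwall's lemma give
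\begin{equation}\label{eq:rigid}
\E|\mathsf J-\mathsf J^{-\top}|^2\le2\,\E|\mathsf J-I|^2+2\,\E|\mathsf J^{-1}-I|^2\le C\omega\quad\text{on }[0,T']\times\T^d .
\end{equation}

\smallskip
\emph{Step 2: Proof of \ref{it:opt1}.} The function $\wh v^{\,n}(t,x):=\wh v(\kappa n^2t,nx)$ solves \eqref{eq:RDE} without noise on $[0,T']$. Let $z(t,x):=v(t,X_t(x))-\wh v^{\,n}(t,x)$, so that $z(0)=0$. On $\Omega_M$, both solutions are bounded by $\max_{t\le T}\|\wh v(t)\|_\infty$. Using $\mathsf J\xi\cdot\mathsf J^{-\top}\xi'=\xi\cdot\xi'$ and $|\nabla\wh v^{\,n}|\le Cn$, we find on this event that
\begin{align*}
\frac12\frac{\dd}{\dd t}\|z\|_2^2
&\le\sum_i\nu_i\int\Big(-|\mathsf J^{-\top}\nabla z_i|^2+(\mathsf J-\mathsf J^{-\top})\nabla\wh v^{\,n}_i\cdot\mathsf J^{-\top}\nabla z_i\Big)\dd x+C\kappa n^2\|z\|_2^2\\
&\le C\kappa n^2\big(\|\mathsf J-\mathsf J^{-\top}\|_2^2+\|z\|_2^2\big).
\end{align*}
By Gr\"onwall's lemma and \eqref{eq:rigid}, $\E[\one_{\Omega_M}\|z(t)\|_2^2]\le C\omega$ for $t\le T'$.

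Now choose $s\le T$ and $i$ with $c:=\|(\wh v_i(s)-M)^+\|_2^2>0$. The map $x\mapsto nx$ preserves the measure on $\T^d$. Hence $\|z(s/(\kappa n^2))\|_2^2\ge c$ on $\Omega_M$, and $\P(\Omega_M)\le C\omega/c$.

\smallskip
\emph{Step 3: Proof of \ref{it:opt2}.} With unit rate constants, $\wh f(v)=v_3(v_1^2-v_2)\,(-2,1,0)$ and $v^*=(1,1,1)$. Let $N=8K$, $d_1=1$, $d_2=d_3=\epsilon\in(0,1)$ and $\wh v(0)=(N,0,\zeta)$, where $\zeta$ is smooth, $0\le\zeta\le1$ and $\zeta(0)=1$. The box $[0,N]\times[0,N^2]\times[0,1]$ is invariant, so $\wh v$ is global and smooth. Also, $\wh v_3(t)=e^{\epsilon t\Delta}\zeta$. For $t\le1$, Duhamel's formula gives
\[
\wh v_1(t)\ge N-2N^2\int_0^1\|e^{r\Delta}\zeta\|_\infty\,\dd r .
\]
By dominated convergence, the right-hand side is at least $N/2$ if $\|\zeta\|_1$ is small, whatever the value of $\epsilon$. Fix such a $\zeta$. Then $(\partial_t-\epsilon\Delta+1)\wh v_2\ge\frac14N^2\wh v_3$ on $[0,1]$, and therefore
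\[
\wh v_2(1)\ge\tfrac14(1-e^{-1})N^2\,e^{\epsilon\Delta}\zeta .
\]
For $\epsilon$ small, this gives $\wh v_2(1,0)>N^2/8=KN$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p:LWP} and Lemma \ref{l:approx}}\label{app}
In Steps 1 and 2, solutions are understood weakly, as in Definition \ref{def:sol}. They are global, of arbitrary sign, and bounded on $[0,T]\times\Omega\times\T^d$ for each $T$. The uniqueness argument is a form of the Wiener chaos method of Le Jan and Raimond \cite{LJR0}.

\smallskip
\emph{Step 1: (The linear equation).} Let $z_0\in L^\infty$, and let $F$ be bounded and progressively measurable. Consider
\begin{equation}\label{eq:lin}
\dd z=\big(\|\theta\|_{\ell^2}^2\Delta z-\nu_i(-\Delta)^\beta z+F\big)\dd t+\sum_{k,\alpha}\theta_k(\sigma_{k,\alpha}\cdot\nabla)z\,\dd B^{k,\alpha}_t,\qquad z(0)=z_0 .
\end{equation}
Denote by $\eqref{eq:lin}_m$ the same equation with the sum restricted to $|k|\le m$. By \eqref{eq:corrector}, this is the linear part of \eqref{eq:reg} with source $F$. It is coercive and has smooth coefficients, so its weak solution is unique by the standard energy estimate in $H^{-1}$; see \cite{RL}. That solution is
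\[
z^m(t)=S_i(t,0)z_0+\int_0^tS_i(t,s)F(s)\,\dd s,
\]
and it satisfies
\begin{equation}\label{eq:contraction}
\|z^m(t)\|_p\le\|z_0\|_p+\int_0^t\|F(s)\|_p\,\dd s\quad\text{for }p\in\{2,\infty\}.
\end{equation}
Since $\theta\in\ell^2$, any weak limit of $(z^m)$ in $L^2((0,T)\times\Omega\times\T^d)$ has a version that solves \eqref{eq:lin}. This version is bounded and continuous in $H^{-2}$, hence weakly continuous in $L^2$.

Conversely, let $z$ be any solution of \eqref{eq:lin}. Let $\E_m$ denote conditional expectation given $(B^{k,\alpha})_{|k|\le m}$. Then $\E_mz$ solves $\eqref{eq:lin}_m$ with source $\E_mF$. By \eqref{eq:contraction},
\[
\|z^m(t)-\E_mz(t)\|_2\le\int_0^t\|F-\E_mF\|_2\,\dd s .
\]
Martingale convergence now shows that $z^m(t)\to z(t)$ in $L^2(\Omega\times\T^d)$ for each $t$. Thus $z$ is unique, and it satisfies \eqref{eq:contraction}.

\smallskip
\emph{Step 2: (The system with cutoff).} As $g$ is bounded and Lipschitz, Step 1 and Picard iteration give a unique solution $v^N$ of \eqref{eq:RDE} with $f$ replaced by $g$. Let $z^m_i$ solve $\eqref{eq:lin}_m$ with datum $v_{0,i}$ and source $g_i(v^N)$. By \eqref{eq:contraction},
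\[
\|w^m(t)-v^N(t)\|_2\le\|z^m(t)-v^N(t)\|_2+C\|w_0^m-v_0\|_2+C\int_0^t\|w^m-v^N\|_2\,\dd s .
\]
By Step 1 and Gr\"onwall's lemma, $w^m(t)\to v^N(t)$ in $L^2(\Omega\times\T^d)$ for each $t$. In particular, $v^N\ge0$.

\smallskip
\emph{Step 3: Proof of Proposition \ref{p:LWP}.} Let $v$ solve \eqref{eq:RDE} up to a stopping time $\tau'$, with values in $[0,KN]^\ell$. By the equation, $v$ extends weakly continuously to $\tau'$ on $\{\tau'<\infty\}$. By the strong Markov property of $B$, Steps 1 and 2 can be restarted at $\tau'$ from the datum $v(\tau')$, with $\F_{\tau'}$ added to the conditioning. So $v$ extends to a global solution of the system with cutoff, and hence $v=v^N$ up to time $\tau'$.

Let $\tau^N:=\inf\{t:\|v^N(t)\|_\infty>KN\}$. This is a stopping time, since $\|v^N(\cdot)\|_\infty$ is lower semicontinuous. It is positive by \eqref{eq:contraction}. By the preceding paragraph, the local solutions $(v^N,\tau^N)$ are consistent, $\tau^N$ is nondecreasing in $N$, and every local solution is a restriction of their union. This union, with $\tau=\sup_N\tau^N$, is the solution.

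If $\beta=1$ and $\theta$ has finite support, then $\eqref{eq:lin}_m$ coincides with \eqref{eq:lin} for large $m$. The change of variables in Lemma \ref{l:pathwise} turns $v$ into a locally bounded solution of a semilinear parabolic system with smooth nonlinearity. Interior Schauder estimates and the regularity of the flow give the last assertion.

\smallskip
\emph{Step 4: Proof of Lemma \ref{l:approx}.} Pass to a subsequence along which the limit superior is attained and $w^m(t)\to v^N(t)$ in $L^2$, a.s., for all rational $t$. Consider the event that $\sup_t\|w^m(t)\|_\infty\le KN$ for infinitely many $m$ in this subsequence. By Fatou's lemma, its probability is at least the limit superior. On this event, $\|v^N(t)\|_\infty\le KN$ for all rational $t$, and by weak continuity for all $t$. Hence $\tau^N=\infty$, and $\Omega_{KN}$ occurs.\qed

\end{document}
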